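# Pattern selection in parametrically driven resonator arrays at arbitrary drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which standing waves are stable in a large, weakly damped array of parametrically driven nonlinear resonators, at any multiple of the threshold drive and any strength of nonlinear damping. For the equations of motion themselves, and outside a narrow set of resonant drive frequencies, we prove that stability is decided by four explicit inequalities. Two of them reduce near threshold to the diagram of Kenig, Lifshitz, and Cross. The other two are absent from that diagram, and one of them survives even in the limit for which it was derived. We obtain the transitions under sweeps of both drive amplitude and drive frequency. The known hysteresis, with small steps up and large jumps down, changes character at three critical values of the nonlinear damping.

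## I. Introduction

Arrays of micromechanical and nanomechanical resonators are weakly damped and easily driven into their nonlinear regime. Under parametric excitation they support many standing waves at once, and the one that is observed depends on the history of the drive. Buks and Roukes [1] measured the response of such an array by sweeping the drive frequency, and Lifshitz and Cross [2] introduced equations of motion for their experiment. Bromberg, Cross, and Lifshitz [3] (BCL) derived from these a pair of amplitude equations for counterpropagating waves. They reduced the pair to a single equation, valid just above threshold when nonlinear damping is weak.

Kenig, Lifshitz, and Cross [4] (KLC) based a theory of pattern selection on that single equation; see also the review [5]. In their theory one universal stability diagram governs all arrays. A slowly increasing drive produces a staircase of Eckhaus transitions, each changing the mode number by one. A decreasing drive produces larger jumps at saddle-node bifurcations. The reduction is formal, however, and is limited to the vicinity of threshold. Frequency sweeps were discussed only qualitatively.

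Related amplitude equations have a long history in the study of Faraday waves, including analyses of their sideband instabilities [6–9]. The closest work is that of Martel, Vega, and Knobloch [10], who distinguished instabilities on the transport scale from those on a shorter dispersive scale. Such analyses treat perturbations near the resonant wave number. They do not decide the stability of the array, whose other modes include some that are almost undamped.

In this paper we settle the stability problem for the array itself, including all $N$ modes and without assuming that the drive is near threshold. The main result is the criterion (13). It confirms the KLC diagram for the parameters that they simulated, extends it to arbitrary drive, and shows that it is incomplete in general. The mechanism of one of the missing instabilities, amplification of one wave through the damping of another, is known in optics and hydrodynamics [11,12].

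Predicting where an Eckhaus instability ends is a separate, nonlinear problem. Even for the real Ginzburg–Landau equation the usual rule [13] is a hypothesis, proved only in a restricted range [14]. We do not prove it in general. We show that a unit step always lands on an Eckhaus-stable mode, and we prove that the amplitude equations take this step near the onset of mode competition.

Section II recalls the model, and Sec. III gives the stability criterion. Sections IV and V treat quasistatic sweeps of amplitude and frequency, and Sec. VI treats abrupt changes and ramps. The longer proofs are in the appendices.

## II. Coupled amplitude equations

The equations of motion [2,4] are

$$
\begin{aligned}
&\ddot u_n+u_n+u_n^3+\tfrac12\left[\Delta^2+2\epsilon\omega_p h\cos(2\omega_pt)\right]D^2u_n-\tfrac12\epsilon D^2\dot u_n\\
&\quad-\tfrac12\delta^{1/2}\left[(u_{n+1}-u_n)^2(\dot u_{n+1}-\dot u_n)-(u_n-u_{n-1})^2(\dot u_n-\dot u_{n-1})\right]=0,
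\end{aligned}\tag{1}
$$

where $D^2u_n=u_{n+1}-2u_n+u_{n-1}$ and $u_0=u_{N+1}=0$. We have normalized the drive so that the threshold is $h=1$. The normal modes have wave numbers $q_m=m\pi/(N+1)$ and frequencies given by

$$\omega(q)^2=1-2\Delta^2\sin^2(q/2).\tag{2}$$

The resonant wave number $q_p$ is defined by $\omega(q_p)=\omega_p$. Waves at $q_p$ have damping rate $\gamma=\epsilon\sin^2(q_p/2)$ and group speed $v=\Delta^2\sin q_p/2\omega_p$. We introduce

$$
k=\frac{\omega_p-\omega(q_m)}{\gamma},\qquad Q=\frac{\pi v}{\gamma(N+1)},\qquad \eta=\frac83\,\delta^{1/2}\omega_p\sin^4\frac{q_p}{2}.\tag{3}
$$

Here $k$ is the detuning of mode $m$, $Q$ is the spacing in $k$ between modes, and $\eta$ is the ratio of nonlinear damping to nonlinear frequency shift.

Substitute

$$u_n=\left(\tfrac29\gamma\omega_p\right)^{1/2}\left(ae^{iq_pn}-be^{-iq_pn}\right)e^{i(\omega_pt+\pi/4)}+c.c.$$

into Eq. (1), with $a$ and $b$ functions of $T=\gamma t$ and $X=\gamma n/v$. The resonant terms give the coupled equations of BCL in the form

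$$
\begin{aligned}
a_T+a_X&=-a+hb^*+\tfrac13(i-\eta)(|a|^2+2|b|^2)a,\\
b_T-b_X&=-b+ha^*+\tfrac13(i-\eta)(|b|^2+2|a|^2)b .
\end{aligned}\tag{4}
$$

The variables of KLC, marked by a subscript $B$, are recovered as $\eta\to0$ with

$$k=\eta k_B,\qquad Q=\eta Q_B,\qquad |a|^2=\eta\rho_B,\qquad h^2=1+\eta^2g.\tag{5}$$

We do not take this limit.

## III. Single-mode solutions and their stability

Mode $m$ corresponds to $a=ze^{ikX}$ and $b=ze^{-ikX}$, where

$$z_T=-(1+ik)z+hz^*+(i-\eta)|z|^2z.\tag{6}$$

A steady state $z=\sqrt\rho\,e^{i\varphi}$ satisfies $he^{-2i\varphi}=\Gamma-is$, and hence

$$h^2=\Gamma^2+s^2,\qquad \Gamma=1+\eta\rho,\qquad s=\rho-k.\tag{7}$$

### A. Sidebands of the amplitude equations

Multiply $a$ by $1+\psi+\chi$ and $b$ by $1+\psi-\chi$, with $\psi=\psi_1+i\psi_2$ and $\chi=\chi_1+i\chi_2$ small. Equations (4) become

$$
\begin{aligned}
\partial_T\psi_1+\partial_X\chi_1&=-d_1\psi_1-2s\psi_2,&\qquad \partial_T\chi_1+\partial_X\psi_1&=-d_3\chi_1,\\
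\partial_T\psi_2+\partial_X\chi_2&=2\rho\psi_1-d_2\psi_2,& \partial_T\chi_2+\partial_X\psi_2&=2(s-\rho/3)\chi_1,
\end{aligned}
$$

where $d_1=2\eta\rho$, $d_2=2\Gamma$, and $d_3=2+4\eta\rho/3$. The fixed ends require $\psi\propto\cos KX$ and $\chi\propto\sin KX$, with $K=jQ$ for an integer $j\ge0$. Define $\sigma=d_1+d_2+d_3$ and

$$M=4\rho(\eta\Gamma+s),\qquad F=4s\left(s-\frac\rho3\right)-4\eta\rho\left(1+\frac{2\eta\rho}{3}\right).\tag{8}$$

For $j=0$ the growth rates obey $\Lambda^2+(d_1+d_2)\Lambda+M=0$. Stability therefore requires $M>0$, which defines the upper branch of Eq. (7). For $j\ge1$ they obey

$$\Lambda^4+\sigma\Lambda^3+\left[2K^2+(d_1+d_2)d_3+M\right]\Lambda^2+(\sigma K^2+d_3M)\Lambda+K^2(K^2-F)=0.\tag{9}$$

Call the coefficients after the leading one $A_1,\dots,A_4$. The Hurwitz determinant is

$$A_1A_2A_3-A_3^2-A_1^2A_4=\sigma^2K^2\left(4h^2+\tfrac23M\right)+(d_1+d_2)d_3M(\sigma d_3+M).\tag{10}$$

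This is positive on the entire upper branch, so these sidebands never have an oscillatory instability there. Sideband $K$ is stable if $K^2>F$. If $K^2<F$ it has exactly one growing root, which is real. The Eckhaus boundary is thus $F=Q^2$ at every drive.

### B. Perturbations outside the amplitude equations

Equations (4) omit the curvature of the dispersion relation. This matters for sidebands displaced by $\kappa\sim\epsilon^{1/2}$, for which $\beta=\omega''(q_p)\kappa^2/2\gamma$ is of order one. The two traveling waves then decouple. In the moving frame, the relative perturbation of either one evolves with the matrix

$$\begin{pmatrix}-\Gamma-2\eta\rho/3&-s-\beta\\ s+\beta+2\rho/3&-\Gamma\end{pmatrix}.\tag{11}$$

Its trace is negative, and its determinant is

$$(s+\beta+\rho/3)^2+(1+4\eta\rho/3)^2-(1+\eta^2)\rho^2/9 .$$

At $\beta=0$ the determinant equals $h^2+M/6$, which is positive on the upper branch. It can vanish only if $\rho(\sqrt{1+\eta^2}-4\eta)\ge3$. In that case $\eta<1/\sqrt{15}$ and $\rho/3>\Gamma>-s$, so its minimum lies at $\beta<0$. This Benjamin–Feir instability therefore requires $\omega''(q_p)<0$, that is, $q_p<q_*$, where

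$$\cos q_*=-\frac{1-\omega(\pi)}{1+\omega(\pi)}.$$

Equations (4) also omit the longest waves in the array. Since the damping acts on relative displacements, the mode $m=1$ decays at a rate $\epsilon q_1^2/4\sim\epsilon^3$. The standing wave couples this mode to damped, nonresonant waves of wave number $2q_p$ and frequencies $1$ and $1\pm2\omega_p$. Damping of the negative-frequency component amplifies the long wave, also at order $\epsilon^3$. Appendix A shows that the balance is controlled by

$$
\begin{aligned}
G&=(2\omega_p-1)r_-^2-(2\omega_p+1)r_+^2-1-\frac{4\eta\rho}{3+4\eta\rho}\left[(1+\omega_p)r_++(1-\omega_p)r_-\right],\\
r_\pm&=\frac{\Delta^2\sin^2q_p}{(2\omega_p\pm1)^2-\omega(2q_p)^2}.
\end{aligned}\tag{12}
$$

### C. Stability criterion for the array

There are no further instabilities. To state this precisely, let $\epsilon\to0$ and $N\to\infty$, with $\Delta$, $q_p$, $h$, $k$, $Q$, and $\eta$ tending to finite limits. Assume that in the limit $Q>0$, $\eta>0$, $0<\Delta^2<3/8$, and $0<q_p<\pi$. Assume also the nonresonance conditions

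$$q_p\notin[\pi/2,q_*],\qquad q_p\ne\pi/3,\ 2\pi/3,\qquad \omega(4q_p)\ne2\omega_p-1 .$$

These remove finitely many points and one interval, which for $\Delta=0.5$ extends from $0.5\pi$ to $0.555\pi$.

*Let $\rho>0$ solve Eq. (7), with $M\neq0$ and $F\ne j^2Q^2$ for all $j\ge1$. For all sufficiently small $\epsilon$, Eq. (1) has a periodic solution*

$$u_n=\left(\tfrac{32}{9}\gamma\omega_p\rho\right)^{1/2}\sin(q_mn)\cos(\omega_pt+\text{const})+o(\epsilon^{1/2}).$$

*This solution is asymptotically stable if all four conditions*

$$
\begin{aligned}
&\text{(a)}\quad \eta\Gamma+s>0, &&\text{(saddle node)}\\
&\text{(b)}\quad F<Q^2, &&\text{(Eckhaus)}\\
&\text{(c)}\quad q_p>q_*\ \text{ or }\ \rho\left(\sqrt{1+\eta^2}-4\eta\right)<3, &&\text{(Benjamin–Feir)}\\
&\text{(d)}\quad 8G\rho^2<9Q^2 &&\text{(long wave)}
\end{aligned}\tag{13}
$$

*hold. It is unstable if any one of them is strictly violated.*

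The proof is given in Appendix A.

Under the scaling (5), conditions (a) and (b) become the KLC diagram and the boundary (c) recedes to infinity. The boundary (d) does not recede. When $G>0$, it becomes

$$\rho_B=3Q_B/\sqrt{8G},\tag{14}$$

which depends on neither $\epsilon$ nor $\delta$. The diagram is therefore not universal, even near threshold.

For weak coupling, $G\to\cos^4(q_p/2)/\cos^2q_p-1$, which is positive whenever $\cos q_p>-1/3$. For $\Delta=0.5$ and $q_p=2\pi/5$, Eq. (14) gives $\rho_B\simeq0.8\,Q_B$. In a large array this is reached long before the first Eckhaus transition at $\rho_B\simeq3/2$. Because the growth rate is of order $\epsilon^3$, this instability affects only very slow sweeps, and it may saturate at small amplitude.

KLC simulated $\Delta=0.5$ and $q_p=73\pi/101$. There $q_p>q_*$ and $G\simeq-0.9$, so conditions (c) and (d) hold at every drive. This is consistent with the agreement they found.

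## IV. Quasistatic sweeps of the drive amplitude

At fixed $k$, the intensity $\rho$ increases with $h$ along the upper branch, and

$$\tfrac14F=\tfrac23(1-\eta^2)\rho^2-\left(\eta+\tfrac53k\right)\rho+k^2.\tag{15}$$

The first mode to appear has $|k_0|\le Q/2$.

**Increasing drive.** For $\eta<1$, a stable mode meets the Eckhaus boundary at

$$\rho_E=\frac{3}{4(1-\eta^2)}\left[\eta+\tfrac53k+\sqrt{\left(\eta+\tfrac53k\right)^2+\tfrac23(1-\eta^2)(Q^2-4k^2)}\right],\tag{16}$$

and Eq. (7) gives the corresponding drive. If (c) and (d) always hold, no mode survives an unlimited increase of the drive, in agreement with KLC. This conclusion fails in two regimes.

First, for $\eta>1$ the function $F$ decreases with $\rho$ whenever $k\ge-3\eta/5$. In any array with $Q\le6\eta/5$, the first mode therefore never becomes Eckhaus unstable. If also $G\le0$, it is stable at every drive, and *the staircase is absent*.

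Second, for $\eta<1/\sqrt{15}$ and $q_p<\pi/2$, condition (c) bounds $\rho$. Condition (b) then bounds $s$, and Eq. (7) bounds $h$. *The staircase terminates*: above a finite drive, no single-mode state is stable.

**Decreasing drive.** For the rest of the paper we suppose that (c) and (d) hold for the states involved. We need three properties of the upper branch, where $s>-\eta-\eta^2\rho$. Each follows directly from Eq. (8), with $s$ and $\rho$ regarded as independent.

1. $F<4s^2$.
2. For $s\le0$, $F$ decreases with both $s$ and $\rho$.
3. For $s>0$ and $F>0$, $F$ increases with $s$ and decreases with $\rho$.

Consider a stable mode with $k>0$ as the drive is lowered. It remains stable while $s>0$, because $F$ is negative at $s=0$ and, by Eq. (15), is either convex or decreasing in $\rho$. Once $s<0$, property 2 shows that $F$ rises monotonically. The mode therefore reaches its saddle node exactly when $F<Q^2$ at that point.

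Saddle nodes exist for $h^2>1+\eta^2$. Setting $s=-\eta\Gamma$ in Eqs. (7) and (8) gives

$$k_{SN}=\frac{h\sqrt{1+\eta^2}-1}{\eta},\qquad F_{SN}=\frac43\left[1-\frac{1-3\eta^2}{1+\eta^2}\,h^2\right].\tag{17}$$

For $\eta<1/\sqrt3$, all sufficiently high modes end at a saddle node, as in the KLC theory. For $\eta\ge1/\sqrt3$ we have $F_{SN}\ge4\eta^2$, so in any array with $Q<2\eta$ *no mode reaches its saddle node*. The mechanism behind the large downward jumps is then absent.

The collapse at a saddle node can be followed exactly within Eqs. (4). The flow (6) is bounded and has divergence $-2-4\eta|z|^2<0$. It has no cycles or homoclinic loops, so every orbit tends to a steady state. Below the saddle node, that state is $z=0$. Modes then grow from rest at the rates $-1+\sqrt{h^2-k^2}$. The fastest is $k_0$, whose orbit ends on its upper branch. With weak noise selecting the fastest mode, as in Ref. [4], the array returns to $k_0$ in one jump if $k_0$ satisfies (b).

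For small $Q$, Eqs. (16) and (17) show that such a direct return occurs for

$$\frac{1+\eta^2}{1-3\eta^2}<h^2<\frac{4+13\eta^2+\eta^4}{4(1-\eta^2)^2}.\tag{18}$$

Among the values $\eta<1/\sqrt3$ that allow collapse, this window is nonempty exactly when $\eta<1/\sqrt7$. The jump spans approximately $k_{SN}/Q$ modes, a number proportional to $N$.

## V. Quasistatic sweeps of the drive frequency

Raising $\omega_p$ by $\gamma$ raises every $k$ by one and, to leading order, changes nothing else. A frequency sweep is therefore a sweep of $k$ at fixed $h$. Along the upper branch, $k$ increases as $s$ decreases, and $\rho$ is largest at $s=0$. By properties 2 and 3, the Eckhaus-stable detunings form a single interval $k_-<k<k_+$.

**Weak drive.** For $h^2<1+Q^2/4$, property 1 gives $F<4(h^2-1)<Q^2$, so there is no Eckhaus instability. In addition, at most one mode at a time can grow from rest. The hysteresis loop then follows from Eq. (6) alone.

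On a downward sweep each mode fades out at $k=-\sqrt{h^2-1}$, and mode $m+1$ appears next. On an upward sweep with $h^2>1+\eta^2$, each mode is held until $k_{SN}$. The next mode to appear is $m-j$, where

$$j=1+\left\lfloor\frac{k_{SN}-\sqrt{h^2-1}}{Q}\right\rfloor .\tag{19}$$

**Strong drive.** For $h^2>1+Q^2/4$, the edge $k_-$ is an Eckhaus point, since $F\to4(h^2-1)$ as $\rho\to0$. The edge $k_+$ is the saddle node if one exists and $F_{SN}<Q^2$. Otherwise it is a second Eckhaus point. In both cases

$$k_+-k_->Q.\tag{20}$$

To prove this, let $(\rho_-,s_-)$ be the state at $k_-$. Property 1 gives $s_->Q/2$. The reflected point $(\rho_-,-s_-)$ also solves Eq. (7), with $k=k_-+2s_-$, and has a larger value of $F$.

If $k_+$ is the saddle node, it is the largest $k$ on the whole solution curve, and Eq. (20) follows. If $k_+$ is an Eckhaus point, properties 1 and 2 give $-s_-<s_+<-Q/2$. Then $\rho_+>\rho_-$, and Eq. (20) follows from $k=\rho-s$.

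Thus, whenever a mode leaves the interval under either kind of sweep, its neighbor lies strictly inside. For $h^2$ slightly above $1+Q^2/4$ and any $Q\neq2\eta$, Appendix B proves that the unstable orbits of Eqs. (4) leaving the mode at $k_-$ converge to this neighbor.

## VI. Abrupt changes and ramps

In this section we adopt the selection rule of KLC, which is an assumption. It states that if sideband $j$ is the first to reach finite amplitude, the mode number changes by $j$. After an abrupt change of the drive, the selected $j$ is then the one that maximizes the positive root of Eq. (9).

For slow ramps the competition between sidebands [4,15] can be solved in closed form. When $K^2$ and $F$ are small, Eq. (9) gives

$$\Lambda\simeq\frac{K^2(F-K^2)}{d_3M}.$$

Let $F=rT$ near the boundary. Suppose that each sideband starts from a noise floor $e^{-\ell}$ when it turns unstable. Integrating $\Lambda$ shows that it reaches order one at

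$$F=K^2+\frac{\sqrt{2d_3M\ell r}}{K}.$$

Comparing consecutive values of $K=jQ$, we find that the selected jump changes from $j$ to $j+1$ at

$$r_j=\frac{\left[j(j+1)(2j+1)\right]^2Q^6}{2d_3M\ell}.\tag{21}$$

The jump therefore grows as $N(r\ell)^{1/6}$. Without a noise floor, nonlinear resonances between sidebands must also be included [14].

In the variables of KLC, $d_3M$ is replaced by $4\rho_B(1+\rho_B-k_B)$. Their ramp $g=\alpha\tau$ has $k_B\simeq0.075$, $Q_B\simeq0.28$, and $e^{-\ell}=10^{-12}$, for which $r\simeq0.86\,\alpha$. Equation (21) places the first two crossovers at $\alpha\simeq2\times10^{-5}$ and $5\times10^{-4}$. For $\alpha=10^{-4}$ it predicts a double jump at $g\simeq6.9$. KLC reported a single jump for $\alpha=10^{-5}$, and a double jump near $g=7$ for $\alpha=10^{-4}$.

## VII. Conclusions

The criterion (13) gives the stability diagram of the resonator array at arbitrary drive in the weak-damping limit. It is proved for the equations of motion and covers sweeps of both amplitude and frequency.

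The hysteresis described by KLC belongs to one part of this diagram. In large arrays, saddle-node collapse disappears above $\eta=1/\sqrt3$, and the upward staircase disappears above $\eta=1$. Below $\eta=1/\sqrt{15}$, a drive with $q_p<\pi/2$ eventually destabilizes every single-mode state. When $G>0$, a slow long-wave instability can precede all of these transitions.

Three questions remain open: the outcome of an Eckhaus instability far from the onset of mode competition, the states produced by the instabilities (c) and (d), and stability at the excluded resonant frequencies.

## Appendix A: Proof of the stability criterion

### 1. Reduction to resonant clusters

Put $u=\epsilon^{1/2}y$ and extend $y$ to an odd sequence of period $2(N+1)$. Let $\nabla$ be the difference across the bond at $x=n+\frac12$. A perturbation $w$ obeys

$$\ddot w+(\Omega^2+\epsilon W)w+\epsilon\,\partial_t(Cw)=0,\tag{A1}$$

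with the real symmetric operators

$$\Omega^2=1-\tfrac12\Delta^2\nabla^T\nabla,\qquad W=3y^2-\omega_ph\cos(2\omega_pt)\nabla^T\nabla,\qquad C=\tfrac12\nabla^T\left[1+\delta^{1/2}(\nabla y)^2\right]\nabla .$$

We consider functions $y$ that contain only odd harmonics of $\omega_p$ and approach the single-mode wave in the $\ell^1$ norm of their Fourier coefficients. Floquet solutions have the form

$$w=e^{\lambda t}\sum_{q,\ l\ \mathrm{odd}}\hat w(q,l)\,e^{iqn+il\omega_pt},\qquad |\mathrm{Im}\,\lambda|\le\omega_p .$$

We call $(q,l)$ a *site*, with frequency $\nu=\mathrm{Im}\,\lambda+l\omega_p$. Examining Eq. (A1) at the site where $|\hat w|$ is largest shows that $\mathrm{Re}\,\lambda=O(\epsilon)$ for every exponent.

Divide the equation at each site by $\epsilon|l|$ and write the result as $L(\lambda)\hat w=0$. The operator $L$ has the diagonal part

$$\frac{(\lambda+il\omega_p)^2+\omega(q)^2}{\epsilon|l|},$$

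plus a part that is bounded on $\ell^1$ and $\ell^\infty$ uniformly in $\epsilon$. Up to terms that vanish with $\epsilon$, the second part links only sites that differ by $0$ or $\pm2q_m$ in $q$ and by $0$ or $\pm2$ in $l$.

We use the compactness argument of limit-operator theory [16]. Suppose that along some sequence $\epsilon\to0$ we have $\|\hat w\|_\infty=1$ and $\|L\hat w\|_\infty\to0$. Center on a site where $|\hat w|\ge\frac12$. Pass to a subsequence along which the entries of $\hat w$ and $L$ converge at each fixed offset, allowing diagonal entries to diverge.

Call a site *resonant* if its diagonal entry stays finite. The limit of $\hat w$ vanishes at all other sites. It is therefore a nonzero null vector of the limiting matrix on a connected *cluster* of resonant sites.

Consequently, *if no limiting cluster matrix is singular, then $L^{-1}$ is bounded on $\ell^\infty$ uniformly in $\epsilon$.* Injectivity suffices for invertibility here, since $L$ has compact resolvent at each $\epsilon$. The same argument for the transpose gives a bound on $\ell^1$, and interpolation gives one on $\ell^2$.

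### 2. The clusters

A resonant site has $|\nu|=\omega(q)$ in the limit. Since $\frac12<\omega\le1$, two linked resonant sites have either equal frequencies or frequencies of opposite sign. Opposite signs require either $q=\pm q_p$ or

$$\omega(q_p+\kappa)+\omega(q_p-\kappa)=2\omega_p ,$$

where $q=\pm q_p+\kappa$. By Eq. (2), this last relation implies

$$(1-\cos\kappa)\left[\Delta^2\sin^2q_p\,(1+\cos\kappa)+4\omega_p^2\cos q_p\right]=0 .$$

The bracket can vanish only for $\pi/2\le q_p\le q_*$, which is excluded. Hence $\kappa\to0$, and there are three kinds of cluster.

(I) *One or two sites with the same frequency.* The matrix is proportional to $2i\nu\,\mathrm{Re}\,\lambda/\epsilon+H+i\nu\bar C$. Here $H$ is Hermitian, and the time average $\bar C$ of $C$ satisfies $\bar C\ge\mathrm{diag}[2\sin^2(q/2)]$. The imaginary part of the quadratic form excludes a null vector with $\mathrm{Re}\,\lambda\ge0$. The only exception is the single site $q\to0$, $\nu\to\pm1$, treated in Sec. A5.

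(II) *The four sites $(\pm q_m+\kappa,\pm1)$, with $\kappa=O(\epsilon)$.* Restriction to these sites is the same projection that gave Eqs. (4). The matrix is therefore that of Sec. III A, with $\Lambda=\lambda/\gamma$ and $K=v\kappa/\gamma=jQ$. For $j=0$, oddness in $n$ imposes $\chi=0$.

(III) *The two sites $(q_m+\kappa,1)$ and $(\kappa-q_m,-1)$, or their mirror images, with $\epsilon\ll|\kappa|=O(\epsilon^{1/2})$.* The other two sites of (II) are now nonresonant. The part of $\omega(q_m+\kappa)$ that is odd in $\kappa$ shifts $\mathrm{Im}\,\lambda$, and the even part replaces $s$ by $s+\beta$. This gives the matrix (11). The allowed values of $\beta$ are spaced by $O(\epsilon^{1/2})$, so every $\beta$ with the sign of $\omega''(q_p)$ occurs as a limit.

### 3. Existence

Since $M\ne0$, the equations at the sites $(\pm q_m,\pm1)$ have, for small $\epsilon$, a single-mode solution $y_0$ that tends to the one in Eq. (7). The wave numbers $3q_p$ and $5q_p$ are nonresonant. Ordinary perturbation theory therefore gives $y_0+\epsilon y_1+\epsilon^2y_2$, leaving a residual $O(\epsilon^2)$ in the equation divided by $\epsilon$. The correction $y_1$ contains only the wave numbers $\pm q_m$ and $\pm3q_m$.

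At $\lambda=0$ all clusters are of type II. Their determinants are proportional to $M$ or to $K^2(K^2-F)$, which are nonzero by assumption. Hence $L(0)^{-1}$ is uniformly bounded on $\ell^1$. Because $\ell^1$ is an algebra, the contraction principle gives an exact periodic solution

$$y=y_0+\epsilon y_1+O(\epsilon^2).\tag{A2}$$

### 4. Conditions (a)–(c)

If (a)–(c) hold, Sec. III shows that no cluster of type II or III is singular for $\mathrm{Re}\,\lambda\ge0$. Any nondecaying Floquet solution must then belong to the exceptional site of type I.

Conversely, if one of (a)–(c) is strictly violated, some cluster is singular at a point $\lambda_\epsilon$ with $\mathrm{Re}\,\lambda_\epsilon/\gamma$ tending to a positive limit. Take its null vector, and cancel the residual at the neighboring nonresonant sites by adding $o(1)$ components there. This shows that $\|L(\lambda_\epsilon)^{-1}\|$ diverges.

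On the scale $\gamma$, the singular points near $\lambda_\epsilon$ are isolated. They are roots of the polynomials in Sec. III A, or the eigenvalues of (11) translated by multiples of $iQ$. Thus $L^{-1}$ is uniformly bounded on a small circle about $\lambda_\epsilon$ in the right half-plane. If the circle enclosed no Floquet exponent, the maximum principle would bound $L^{-1}$ at its center. This contradiction proves instability.

### 5. Condition (d)

By complex conjugation we may take $\nu\to+1$. Write $\mu=\mathrm{Re}\,\lambda$, and suppose that $\mu\ge0$ or $\mu=o(\epsilon)$. Let $S$ be the set of sites with this frequency and $|q|\le q_0$, where $q_0$ is small and fixed. All clusters outside $S$ are of type I with $q\neq0$, so the restriction of $L$ to the complement of $S$ is uniformly invertible.

The part $f_ne^{(\mu+i\nu)t}$ of $w$ that lies in $S$ therefore determines the rest. Using $\ell^2$ norms, set

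$$P=\|\nabla f\|/\|f\|\ge2\sin(q_1/2).$$

Since $q_1=\gamma Q/v$, we have $\epsilon=O(P)$.

The assumptions of Sec. III C make every site within two links of $S$ nonresonant. Together with Eq. (A2), this shows that first-order perturbation theory gives $w$ and $\dot w$ with an error $O(\epsilon^2)\|f\|$.

Let $\theta$ be the temporal phase of $y_0$, and put $J=8\gamma\omega_p\rho/3$. To leading order,

$$3\epsilon y_0^2=J(1-\cos2q_mn)(1+\cos2\theta),\qquad \delta^{1/2}(\nabla y_0)^2=\tfrac43\eta\rho\,(1+\cos2q_mx)(1+\cos2\theta).$$

The drive and the damping act on $f$ only through $\nabla f$. Their contribution to $\nabla w$ is $O(\epsilon P)\|f\|$, as is that of the spatially uniform part of $3\epsilon y_0^2$. Solving for the response to the remaining part gives

$$e^{-(\mu+i\nu)t}\,\nabla w=\nabla f-2J\sin q_p\,f\,\sin(2q_mx)\sum_{j=-1}^{1}c_je^{2ij\theta}+o(P\|f\|),\tag{A3}$$

where

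$$c_j=\frac{2^{-|j|}}{\omega(2q_p)^2-\nu_j^2},\qquad \nu_j=1+2j\omega_p .$$

Because the operators in Eq. (A1) are real and symmetric, we have the exact identity

$$\frac{d}{dt}\,\mathrm{Im}\langle w,\dot w\rangle=-\epsilon\,\mathrm{Im}\langle w,C\dot w\rangle.\tag{A4}$$

Multiply by $e^{-2\mu t}$ and average over one period. The left side becomes $2\mu\|f\|^2[1+o(1)]$. On the right side insert Eq. (A3). Terms that oscillate in space with wave number $2q_m$, $4q_m$, or $6q_m$ sum to zero, since $f$ contains only $|q|\le q_0$. This removes the cross terms and leaves

$$
\mu=-\frac\epsilon4\Big\{\big(1+\tfrac43\eta\rho\big)\Big(P^2+2J^2\sin^2q_p\sum_j\nu_jc_j^2\Big)
+\tfrac83\eta\rho J^2\sin^2q_p\;c_0\big[(1+\omega_p)c_1+(1-\omega_p)c_{-1}\big]\Big\}+o(\epsilon P^2).
$$

Now $c_0=-1/(2\Delta^2\sin^2q_p)$ and $c_{\pm1}/c_0=r_\pm$. Hence

$$\mu=-\frac\epsilon4\left(1+\tfrac43\eta\rho\right)\left[P^2-\frac89\,G\left(\frac{\gamma\rho}{v}\right)^2\right]+o(\epsilon P^2).\tag{A5}$$

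If (d) holds, the lower bound on $P$ gives $\mu<0$. With Sec. A4, this shows that all Floquet exponents have negative real part, and proves asymptotic stability.

For the converse, eliminate the sites outside $S$. The remaining undivided equation for $f$ is diagonal in the basis $\sin(q_jn)$ up to an operator of norm $O(\epsilon^3)$. This is because, at lower orders, a path can return to $S$ only with zero net shift. By Eq. (2), diagonal entry $j\ge2$ differs from the first by at least a constant times $q_j^2$.

Near the zero of the first entry, the components $j\ge2$ can therefore be eliminated by a Neumann series. Rouché's theorem then gives a Floquet solution with $f=\sin(q_1n)$ plus components of relative size $O(\epsilon^3/q_j^2)$. It has $P=q_1[1+o(1)]$. If (d) is strictly violated, Eq. (A5) gives $\mu>0$. This completes the proof.

## Appendix B: The unit step

We work with Eqs. (4) near $h^2=1+Q^2/4$ and $k_0=-Q/2$, with $k_j=k_0+jQ$ and $Q\ne2\eta$. We show that if mode $k_0$ exists and is Eckhaus unstable, its unstable orbits converge to mode $k_1$.

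Expand $a=\sum z_je^{ik_jX}$ and $b=\sum z_je^{-ik_jX}$. The linearization about zero is block diagonal. It has two critical eigenvalues, $\mu_j=-1+\sqrt{h^2-k_j^2}$ for $j=0,1$, and a gap to the rest of the spectrum. The nonlinearity is smooth on $H^1$, so the center manifold theorem [17] applies.

The cubic terms in the equation for $z_0$ that involve only $z_0$ and $z_1$ are

$$(i-\eta)\left(|z_0|^2z_0+\tfrac43|z_1|^2z_0+\tfrac23z_1^2z_0^*\right),$$

and likewise with the indices exchanged. The critical directions are $z_j=x_je^{i\varphi_j}$, with $x_j$ real and $he^{-2i\varphi_j}=1+ik_j$. A term $\zeta z_j$ adds $\mathrm{Re}[(1-ik_j)\zeta]$ to the growth rate of $x_j$.

The symmetries $z_j\to-z_j$ and $z_j\to(-1)^jz_j$ allow us to use $I_j=x_j^2$ as variables. The reduced equations are $\dot I_j=2I_jR_j$, where, to leading order,

$$
\begin{aligned}
R_0&=\mu_0-(\eta+Q/2)I_0-(2\eta+Q/3)I_1,\\
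R_1&=\mu_1+(Q/3-2\eta)I_0+(Q/2-\eta)I_1 .
\end{aligned}\tag{B1}
$$

The Jacobian $\partial(R_0,R_1)/\partial(I_0,I_1)$ equals $-(3\eta^2+5Q^2/36)$, which is negative. Hence $R_1$ increases with $I_1$ along the curve $R_0=0$. This and the other sign conditions used below persist in a small neighborhood when higher-order terms are included.

Eckhaus instability means that $R_1>0$ at the pure state $I_1=0$, $R_0=0$. Therefore $R_1>0$ along the whole curve $R_0=0$, and there is no mixed equilibrium. The unstable orbit enters the region $R_0<0<R_1$, where $I_0$ decreases and $I_1$ increases. It cannot leave through $R_0=0$, where $\dot R_0<0$.

If $Q<2\eta$, then $\partial R_1/\partial I_0<0$, so the orbit cannot leave through $R_1=0$ either. It is monotone and remains small. It therefore converges to the pure mode $k_1$.

If $Q>2\eta$, then $\partial R_1/\partial I_1>0$, so $R_1$ stays positive. The intensity $I_1$ grows to a fixed small value, while $I_0$ stays below its initial value, which vanishes as the parameters approach the crossing point. The orbit thus comes arbitrarily close to an orbit of Eq. (6) that leaves the origin in mode $k_1$ at the crossing point.

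By Sec. IV, that orbit converges to the upper branch, where $F<4s^2<Q^2$. All sidebands of this state decay. They do so at a uniform rate, because for large $K$ the linearization decouples into copies of the stable matrix (11) with $\beta=0$. The state is therefore asymptotically stable, and continuous dependence on initial data and parameters completes the proof.
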